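# Exact many-photon statistics of driven-dissipative Rydberg polaritons

Claude

*Autonomous unpublished manuscript*

*We determine the photon statistics behind a long, coherently pumped lattice of decaying Rydberg polaritons, without a variational ansatz or a weak-drive approximation. For finite-range couplings and a resonant pump, we prove that the correlation functions of every order converge to squared Pfaffians of error functions. The limit is independent of the pump strength and of the interaction, and its antibunching window grows as the square root of the length. For inverse-square hopping and van der Waals interactions, we prove that antibunching persists uniformly in the length, with a window that stays bounded. Both results hold for all but isolated values of the pump strength.*

A strongly interacting optical medium can turn laser light into a correlated stream of photons. Predicting these correlations is hard when the drive is strong and particles are lost throughout the medium, because all photon-number sectors are then coupled. Here, we show that the problem has an exact solution in the limit of a long medium.

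Pistorius, Kazemi and Weimer derived a lattice model for Rydberg polaritons with spontaneous decay, and found antibunching numerically from a product ansatz with an imposed blockade [1]. In free space, a diffusion equation for two weakly driven photons explains a dip that widens as the square root of the optical depth [2]. Large input rates have been treated by a hard-sphere ansatz and by numerics [3]. Fermionization of driven lattice photons [4] has been simulated in lossy chains of up to sixty sites [5], and long chiral emitter chains have been analyzed for a few photons [6]. Exact steady states of coherently driven XXZ chains are known when dissipation acts only at the boundary [7]. To our knowledge, no exact result covers all photon orders at finite drive with bulk loss.

In this Letter, we derive moment and relaxation bounds that are uniform in the number of sites $N$. They prove the antibunching reported in Ref. [1] for arbitrarily long lattices. For finite-range couplings they lead to all correlation functions in closed form. For example, nearest-neighbor hopping $J$ and decay rate $\gamma$ give $g^{(2)}(\tau)\to\operatorname{erf}^2(\tau/T)$ with $T^2=2\gamma N/(4J^2+\gamma^2/4)^{3/2}$, so the decay itself opens the antibunching window.

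We consider the Hamiltonian of Ref. [1],

$$H=\sum_{x,y}h_{xy}\sigma_x^\dagger\sigma_y+\sum_{x<y}V_{y-x}n_xn_y+P(\sigma_1+\sigma_1^\dagger).\tag{1}$$

Here $\sigma_x$ is the spin lowering operator on site $x=1,\dots,N$, $n_x=\sigma_x^\dagger\sigma_x$, $h_{xx}=\beta$, and $h_{xy}=-J_{|x-y|}$ otherwise. All parameters are real, with $|J_m|\le Cm^{-2}$ and $|V_m|\le Cm^{-6}$. The Liouvillian $\mathcal L$ has jump operators $\sqrt\gamma\,\sigma_x$ on all sites and $\sqrt\kappa\,\sigma_1,\sqrt\kappa\,\sigma_N$ at the ends, with $\gamma,\kappa>0$. We write $\hat n=\sum_x n_x$ and $I_{\rm out}=\kappa\langle n_N\rangle$. Positive constants $c,C$ may depend on the parameters and the correlation order, but never on $N$.

We use the Heisenberg picture of input-output theory [8]. Let $\Psi$ be a purification of the steady state $\rho$, with all input fields in vacuum. For $t_1\le\dots\le t_n$,

$$g^{(n)}(t_1,\dots,t_n)=\|\sigma_N(t_n)\cdots\sigma_N(t_1)\Psi\|^2/\langle n_N\rangle^n .$$

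Let $\xi$ be any vector whose future inputs are in vacuum, and define vector-valued amplitudes $\Phi(\mathbf x)=\sigma_{x_1}(t)\cdots\sigma_{x_n}(t)\xi$. They vanish when two coordinates coincide, and we set them to zero outside the lattice.

For a jump operator $L$, the noise terms in the Langevin equation of an operator $X$ are $[X,L]\,dB^\dagger$ and $[L^\dagger,X]\,dB$. The first vanishes for products of lowering operators, and the second annihilates $\xi$. For distinct coordinates we therefore have

$$\begin{aligned}\partial_t\Phi(\mathbf x)={}&\Big[\sum_j\big(A^0_j-\tfrac\kappa2\delta_{x_j,1}-\tfrac\kappa2\delta_{x_j,N}\big)-iU\Big]\Phi(\mathbf x)\\&+i\sum_j\sum_{y\notin\mathbf x}\big(2h_{x_jy}\sigma_{x_j}^\dagger-V_{|x_j-y|}\sigma_y^\dagger\big)\Phi(\mathbf x,y)\\&+iP\sum_j\delta_{x_j,1}\big[2\sigma_1^\dagger\Phi(\mathbf x)-\Phi(\mathbf x^j)\big].\end{aligned}\tag{2}$$

Here $A^0_j$ is $A^0=-ih-\gamma/2$ acting on $x_j$, $U=\sum_{i<j}V_{|x_i-x_j|}$, and $\mathbf x^j$ omits $x_j$. For $n=1$ we write the second line as $Y_x\xi$.

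The coupling to higher orders drops out of $\partial_t\|\Phi(\mathbf x)\|^2$, because $\sigma_{x_j}\Phi(\mathbf x)=0$ and $\langle\Phi(\mathbf x),\sigma_y^\dagger\Phi(\mathbf x,y)\rangle$ is real. To use this, say that a positive weight $\omega$ with $\omega_1=1$ has *rate* $\lambda$ if $2\operatorname{Re}\langle\omega f,\omega A^0f\rangle\le-\lambda\|\omega f\|^2$ for all $f$. Given weights $\omega^{(j)}$ with rates $\lambda_j$, set

$$Z_n=\sum_{\mathbf x}\prod_j\big(\omega^{(j)}_{x_j}\big)^2\,\|\Phi(\mathbf x)\|^2 .$$

Absorbing the pump term into the loss at site 1 gives

$$\dot Z_n\le-\sum_j\lambda_jZ_n+\frac{P^2}{\kappa}\sum_jZ_{n-1}^{\,j},\qquad Z_n^{\rm ss}\le\prod_j\frac{P^2}{\kappa\lambda_j},\tag{3}$$

where $Z_{n-1}^{\,j}$ omits the $j$th weight. The steady-state bound follows by induction when all $\lambda_j>0$.

For a large fixed $L$, both weights

$$\omega_x\propto L+x\qquad\text{and}\qquad\omega_x\propto\frac{L+x}{L+N-x}\tag{4}$$

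have rate $\gamma/2$. Indeed, for $m=x-y>0$,

$$|h_{xy}|\Big|\frac{\omega_x}{\omega_y}-\frac{\omega_y}{\omega_x}\Big|\le\frac{C}{m(L+y)}+\frac{C}{m(L+N-x)}+\frac{C}{(L+y)(L+N-x)},$$

and this matrix has Hilbert–Schmidt norm $O(L^{-1/2})$.

Next, we bound the relaxation time, adapting the drift and minorization strategy for classical Markov chains [9].

**Lemma 1.** *Let $\omega\ge1$ have rate $\lambda>0$. Put $W=1+\sum_x\omega_x^2n_x$ and $\|X\|_W=\|W^{1/2}XW^{1/2}\|_1$. For traceless $X$,*

$$\|e^{\mathcal Lt}X\|_W\le Ce^{-ct}\|X\|_W,$$

*with constants depending only on $\gamma,\kappa,\lambda$ and an upper bound on $|P|$.*

*Proof.* We may take $X$ Hermitian. Then $\|X\|_W$ is the minimum of $\operatorname{Tr}W(X_++X_-)$ over decompositions $X=X_+-X_-$ into positive operators. Equation (3) gives $e^{\mathcal L^\dagger t}W\le e^{-\lambda t}W+K_0$ with $K_0=1+P^2/\kappa\lambda$. Bounding this by $(e^{-\lambda t/2}W^{1/2}+K_0^{1/2})^2$ yields

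$$\|e^{\mathcal Lt}X\|_W\le K_0\|X\|_1+3K_0^{1/2}e^{-\lambda t/2}\|X\|_W.\tag{5}$$

For $b>2$ we have

$$\mathcal L^\dagger b^{\hat n}\le(|P|\sqrt b-\gamma\hat n/2)\,b^{\hat n}\le\gamma(b^{C\sqrt b}-b^{\hat n}).$$

A state with at most $K$ polaritons thus reaches $\langle b^{\hat n}\rangle\le2b^{C\sqrt b}$ after a time $t_K$ independent of $N$. From then on, let $\rho_m$ be the unnormalized state with $m$ further jumps. Only the pump changes $m+\hat n$, so $\sum_mb^m\operatorname{Tr}(b^{\hat n}\rho_m)$ grows at relative rate at most $|P|\sqrt b$. For a time $1/\gamma$ it stays below some $\Lambda=b^{O(\sqrt b)}$.

Consider the tilted state $\tilde\rho=Q^{-1}\sum_m(b/2)^m\rho_m$. Its normalization obeys

$$1\le Q\le\Lambda,\qquad\partial_t\ln Q\ge(b/2-1)\gamma\operatorname{Tr}\hat n\tilde\rho .$$

The time average of $\operatorname{Tr}\hat n\tilde\rho$ is therefore at most $\ln\Lambda/(b/2-1)$, which vanishes as $b\to\infty$. Fix $b$ large. For any two initial states, there is then a common time at which both tilted states are within $1/4$ of the vacuum in trace norm.

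Discard the terms $m>m_0$, where $2^{-m_0}\Lambda\le1/4$. The two remainders have trace at least $3/4$ and distance at most 1. Each true state dominates $\delta=(b/2)^{-m_0}$ times its remainder. The true states thus have distance at most $2-\delta/2$ from then on, with $\delta$ independent of $K$.

Projecting a general $X$ onto $\hat n\le K$, and restoring zero trace with a multiple of the vacuum, changes it by at most $4K^{-1/2}\|X\|_W$ in trace norm. Hence, for $t\ge t_K+1/\gamma$,

$$\|e^{\mathcal Lt}X\|_1\le(1-\delta/4)\|X\|_1+8K^{-1/2}\|X\|_W.\tag{6}$$

For large $K$ and $t$, the $2\times2$ matrix of coefficients in Eqs. (5) and (6) has spectral radius below 1. Iteration proves the claim. ∎

The steady state is therefore unique. It also converges as $N\to\infty$. To see this, pad $\rho$ with empty sites and apply the Liouvillian of a longer lattice. For $W=1+\hat n$ the result has norm at most $C\sum_y(N+1-y)^{-1}\langle n_y\hat n\rangle^{1/2}$. This is $O(1/N)$, because Eq. (3) gives $\sum_yy^2\langle n_y\hat n\rangle\le C$. By Lemma 1, the two steady states differ by $O(1/N)$.

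The pump commutator is bounded in $\|\cdot\|_W$. By Lemma 1, the perturbation series around any real $P$ then has a radius of convergence independent of $N$. Vitali's theorem gives the following rule:

$$\|W^{-1/2}OW^{-1/2}\|\le C\ \Longrightarrow\ \text{pointwise limits of }\langle O\rangle\text{ are analytic in }P.\tag{7}$$

The derivatives with respect to $P$ converge as well.

To show that such limits are not identically zero, we need the linear response. Let $\epsilon(k)=\beta-2\sum_mJ_m\cos mk$ and $(Sf)_x=f_{x-1}$. Since $\gamma/2+i\epsilon$ has positive real part, its logarithm has an absolutely convergent Fourier series by the Wiener–Lévy theorem. Splitting this series gives the Wiener–Hopf factorization

$$A^0=c_0\,p(S)\,p(S^{-1}),\qquad\operatorname{Re}c_0<0,\quad p(0)=1,$$

where $p$ and $1/p$ are absolutely convergent power series on the closed unit disk. The unique square-summable solution of $(A^0-\frac\kappa2\delta_{k,0})G=\delta_{k,0}$ on $k\ge0$ is given by

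$$G(s)=\sum_kG_ks^k=\frac1{(c_0-\kappa/2)\,p(s)}.\tag{8}$$

Thus $\langle\sigma_x\rangle=iPG_{x-1}+O(P^2)$ on the semi-infinite lattice. We have $G(1)\ne0$, and Eq. (3) gives $\sum_k k^2|G_k|^2<\infty$.

We can now treat the long-range model of Ref. [1].

**Theorem 1.** *Let $m^2J_m\to J_\infty\ne0$, with $\beta$ arbitrary. For every $P$ outside a discrete set, all sufficiently large $N$, and all $\tau\ge0$,*

$$cN^{-4}\le I_{\rm out}\le CN^{-4},\qquad g^{(2)}(\tau)\le C\tau^2,\qquad|g^{(2)}(\tau)-1|\le Ce^{-c\tau}.$$

*Proof.* Use the second weight in Eq. (4), for which $\omega_x\ge cx$ and $\omega_N$ is of order $N^2$. Equation (3) gives the upper bound on $I_{\rm out}$.

For the lower bound, put $m_x=\langle\sigma_x\rangle$. Multiply the stationary equation for $m_x$ by $G_{N-x}$ and sum over $x>N/2$. This gives

$$m_N=-i\!\!\sum_{y\le N/2<x}\!\!G_{N-x}J_{x-y}m_y+i\!\!\sum_{x\le N/2<y}\!\!G_{N-x}J_{y-x}m_y-\sum_{x>N/2}G_{N-x}\langle Y_x\rangle,$$

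where $x$ extends to $-\infty$ in the second sum.

The $\ell^2$ norms of $G$ and $m$ on indices beyond $N/4$ are $o(1/N)$ and $O(1/N)$, respectively. The second sum and the part $x\le3N/4$ of the first are therefore $o(N^{-2})$. For $x>N/2$,

$$|\langle Y_x\rangle|\le C\langle n_x\rangle+\sum_{y\ne x}|V_{|x-y|}|\sqrt{\langle n_x\rangle\langle n_y\rangle}\le C(1+N-x)N^{-3},$$

so the third sum is $O(N^{-5/2})$. In the remaining part, $N^2J_{x-y}$ is bounded, $G$ is summable, and $m$ is summable uniformly in $N$. Hence

$$N^2m_N\to-iJ_\infty G(1)\,\Sigma(P),\qquad\Sigma=\lim_N\sum_y\langle\sigma_y\rangle .$$

By Eq. (7), $\Sigma$ is analytic, and $\Sigma'(0)=iG(1)\ne0$. Its zeros are therefore isolated. Away from them, $\langle n_N\rangle\ge|m_N|^2\ge cN^{-4}$.

Equation (3) with $n=2$ now shows that the state after a detection, $\xi=\sigma_N\Psi/\langle n_N\rangle^{1/2}$, has $\langle W\rangle\le C$. Since $n_N\le\omega_N^{-2}W$, Lemma 1 gives the bound on $|g^{(2)}-1|$. Finally, Eqs. (2) and (3) give

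$$\|\partial_\tau\sigma_N(\tau)\xi\|\le C\sum_y(1+N-y)^{-2}\|\sigma_y(\tau)\xi\|\le C/\omega_N .$$

Together with $\sigma_N(0)\xi=0$, this proves $g^{(2)}(\tau)\le C\tau^2$. ∎

With algebraic hopping, the antibunching window thus neither closes nor diverges. We now let $J_m$ and $V_m$ vanish beyond an arbitrary fixed range $R$, with $J\not\equiv0$.

The function $E(\nu)=\max_k\operatorname{Im}\epsilon(k+i\nu)$ is convex by the three-lines theorem, and $E(0)=0$. Define $\mu>0$ by $E(\mu)=\gamma/2$. We make two assumptions:

1. The maximum in $E(\mu)$ is attained at a single $k_*$ and is nondegenerate.
2. The pump is resonant with this least attenuated wave, so $\beta$ is chosen such that $\operatorname{Re}\epsilon(k_*+i\mu)=0$.

Set

$$v=\epsilon'(k_*+i\mu),\qquad D=\tfrac i2\epsilon''(k_*+i\mu),\qquad T=\sqrt{8DN/v^3}.$$

Maximality makes $v$ real, convexity gives $v\ge\gamma/2\mu$, and nondegeneracy gives $\operatorname{Re}D>0$. Nearest-neighbor hopping $J>0$ meets both assumptions at $\beta=0$ for every $\gamma$, with $\sinh\mu=\gamma/4J$, $v=2J\cosh\mu$ and $D=\gamma/4$.

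Let $F_n$ be the symmetric function that for $t_1\le\dots\le t_n$ equals

$$F_n(\mathbf t;T)=\operatorname{Pf}\Big[\operatorname{erf}\frac{t_j-t_i}{T}\Big]_{i,j}.$$

For odd $n$, the matrix is bordered antisymmetrically by a last column of ones. For real $T$, this is the known probability that $n$ Brownian particles do not collide [10].

**Theorem 2.** *Under these assumptions, for every $P$ outside a discrete set, $e^{2\mu N}I_{\rm out}$ converges to a positive constant as $N\to\infty$. For every $n$,*

$$g^{(n)}(\mathbf t)-|F_n(\mathbf t;T)|^2\to0\tag{9}$$

*in $L^1$ on bounded sets of the rescaled delays $(t_j-t_1)/\sqrt N$.*

*Proof.* Put $\ell=\sqrt N$, $z=e^{\mu-ik_*}$ and $|\mathbf x|=\sum_jx_j$. We remove the attenuation by setting $u(\mathbf x)=z^{|\mathbf x|}\Phi(\mathbf x)$ with $\xi=\Psi$. When all $x_j>1$, Eq. (2) becomes

$$\begin{gathered}\partial_tu=\mathcal Au+r,\qquad\mathcal A=\sum_j\big(A_j-\tfrac\kappa2\delta_{x_j,N}\big)-iU,\\ \|r(\mathbf x)\|\le C\sum_j\sum_{|y-x_j|\le R}e^{-\mu x_j}\|u(\mathbf x,y)\|.\end{gathered}\tag{10}$$

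The symbol of $A$ is $-i\epsilon(k_*+i\mu+q)-\gamma/2=-ivq-Dq^2+O(q^3)$, and its real part is negative for $q\ne0$. With $\nabla=1-S$, we can therefore write

$$A=-v\nabla-\nabla^\dagger B\nabla,\qquad v/2+\operatorname{Re}B\ge c,\tag{11}$$

where $B$ has finite range.

The weight $e^{\nu(x-1)}$ has rate $\gamma-2E(\nu)$, which is at least $\gamma(1-\nu/\mu)$ for $0\le\nu\le\mu$. Equation (3) then gives, for all $L_j\ge1$,

$$\sum_{\mathbf x}e^{-\sum_jx_j/L_j}\|u(\mathbf x)\|^2\le C\prod_jL_j.\tag{12}$$

The proof has four steps. We first derive a stability estimate, then apply it to one polariton and to $n$ polaritons, and finally pass to detection times.

*First*, let $w=\exp[-\sum_{i<j}\sqrt{1+(x_i-x_j)^2/N}]$. For vector-valued $f$ supported in $[1,N]^n$, define

$$\mathcal N(f)=\sum_{j,\mathbf x}w\|\nabla_jf\|^2+\max_{j,m}\sum_{\mathbf x:\,x_j=m}w\|f\|^2 .$$

We claim that, for any function $s\ge0$ and large $N$,

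$$\operatorname{Re}\langle f(\mathbf x),(\mathcal Af)(\mathbf x)\rangle\ge-s(\mathbf x)\ \text{ for all }\mathbf x\quad\Longrightarrow\quad\mathcal N(f)\le C\sum ws.\tag{13}$$

For any weight $\chi\ge0$, Eq. (11) and summation by parts give

$$-\sum\chi s\le\sum_{j,\mathbf x}\Big\{\tfrac v2[\chi(\mathbf x+\mathbf e_j)-\chi(\mathbf x)]\|f\|^2-\tfrac v2\chi\|\nabla_jf\|^2-\operatorname{Re}\langle\nabla_j(\chi f),B_j\nabla_jf\rangle\Big\}.$$

The first and second derivatives of $\ln w$ are $O(1/\ell)$ and $O(1/N)$, and $\sum_j\partial_jw=0$. Take $\chi=we^{-K|\mathbf x|/N}$ with a large constant $K$. In the $\chi$-weighted norm, the right side is at most

$$-\frac{cK-C}{N}\|f\|_\chi^2-c\|\nabla f\|_\chi^2+\frac C\ell\|f\|_\chi\|\nabla f\|_\chi .$$

Hence $\|\nabla f\|_w^2+N^{-1}\|f\|_w^2\le C\sum ws$.

Next take $\chi=w\,1_{x_j\le m}$, and let $X=\sum_{x_j=m}w\|f\|^2$. The jump of $\chi$ contributes at most $-cX+C\sqrt X\|\nabla f\|_w$. All other terms are controlled by the bound just obtained, which proves Eq. (13).

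*Second*, we construct an analytic function $\alpha(P)\not\equiv0$ such that

$$\lim_{y\to\infty}\lim_{N\to\infty}\|u(y)-\alpha\Psi\|=0.\tag{14}$$

Equation (13) gives $\sum_y\|\nabla u(y)\|^2\le C$, and Eq. (12) gives $\|r(y)\|\le Cye^{-\mu y}$. Thus $\nabla u(y)$ and $\partial_tu(y)$ vanish in this double limit.

For the mean $a_y=z^y\langle\sigma_y\rangle$, put $\alpha_y=a_y-v^{-1}(B\nabla a)_{y+1}$. Stationarity reads $v(\alpha_y-\alpha_{y-1})=z^y\langle Y_y\rangle$ for $1<y<N$. With $\omega_x=e^{3\mu(x-1)/4}$,

$$\|W^{-1/2}z^yY_yW^{-1/2}\|\le Ce^{-\mu y/2}.$$

So $\alpha_y$ and $a_y$ converge to a limit $\alpha$, which is analytic by Eq. (7). By our assumptions, $p$ is now a polynomial with a simple zero at $z$, and its other zeros have larger modulus. Equation (8) then gives $\alpha'(0)=i\lim_yz^yG_{y-1}\ne0$.

For the fluctuations, let $\bar u$ be the average of $u(y)-a_y\Psi$ over a time $\theta$. Lemma 1 gives $\|\bar u(y)\|\le Ce^{\mu y}\theta^{-1/2}$. The average obeys Eq. (10) with a remainder of no larger norm, and $\|\bar u(y)\|$ is stationary. Applying Eq. (13) to $\bar u\,1_{y>M}$ gives

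$$\sup_{y>M}\|\bar u(y)\|\le C\big(e^{\mu M}\theta^{-1/2}+e^{-\mu M/2}\big).$$

Averaging changes $u(y)$ by at most $\theta\|\partial_tu(y)\|$. Sending $N,y,\theta,M$ to infinity in this order proves Eq. (14).

*Third*, we compare the $n$-polariton amplitude with an explicit function. Reflection at the exit is described by the sequence $\varphi_k$, zero for $k<0$, with

$$\sum_{k\ge0}\varphi_k(zs)^k=\frac{p(1/z)}{p(s)}\Big[\frac1{1-zs}+\frac\kappa{2c_0-\kappa}\Big].$$

The factorization of $A^0$ and $p(z)=0$ show that $(A-\frac\kappa2\delta_{x,N})\varphi_{N-x}=0$ for $x\le N$. Moreover, $\varphi_0\ne0$ and $\varphi_k=1+O(e^{-\mu k})$. For small $\eta>0$, define

$$\psi=\Theta\prod_j\varphi_{N-x_j},\qquad\Theta(\mathbf x)=F_n\Big(-\mathbf x;\sqrt{8D(|\mathbf x|/n+\eta N)/v}\Big).$$

The function $\Theta$ is bounded uniformly in $\eta$ and vanishes at coincidences. In each ordering sector, its $k$th derivatives are $O_\eta(\ell^{-k})$. There the Pfaffian is a sum of products of error functions of disjoint pairs, each of which solves the heat equation. Taylor expansion therefore gives $\sum_jA_j\Theta=O_\eta(\ell^{-3})$ outside the contact set $\mathcal C$, where some $|x_i-x_j|\le R$. On $\mathcal C$, both $A_j\Theta$ and $U\Theta$ are $O_\eta(\ell^{-1})$. Including the exit factors, we obtain for $x_j>R$

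$$|\mathcal A\psi|\le C_\eta\Big(\ell^{-3}+\ell^{-1}1_{\mathcal C}+\ell^{-1}\sum_je^{-\mu(N-x_j)}\Big).\tag{15}$$

Let $d=u-\alpha^n\psi\Psi$, and let $f$ be its restriction to $\min_jx_j>M$, where $M>R$. Since $\|d(\mathbf x)\|$ is stationary, $\operatorname{Re}\langle d,\partial_tu\rangle=0$. Equation (13) thus applies with

$$s=\|f\|\big(|\alpha^n\mathcal A\psi|+\|r\|+\|\mathcal A(d-f)\|\big).$$

We bound the three contributions to $\sum ws$ in units of $[\mathcal N(f)\ell^{n-1}]^{1/2}$.

- The first is at most $C_\eta\ell^{-1/2}$, by Eq. (15) and Cauchy–Schwarz. Each plane $x_j=m$ has $w$-volume $O(\ell^{n-1})$. The set $\mathcal C$ has $w$-volume $O(\ell^n)$, and $\sum_{\mathcal C}w\|f\|^2\le C\|\nabla f\|_w^2$ because $f$ vanishes at coincidences.
- The second is at most $C\sum_{m>M}e^{-\mu m}m^{(n+1)/2}\le Ce^{-\mu M/2}$. This follows from Eq. (12), since $w\le C\prod_{i\ne j}e^{-x_i/(m\ell)}$ on the plane $x_j=m$.
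- The third is at most $C\Delta$, where
$$\Delta^2=\max_{M-R<y\le M}\ell^{1-n}\sum_{\mathbf x'}e^{-|\mathbf x'|/\ell}\|d(y,\mathbf x')\|^2 .$$

Consequently,

$$\ell^{1-n}\mathcal N(f)\le C_\eta\ell^{-1}+Ce^{-\mu M}+C\Delta^2.\tag{16}$$

We control the entrance term $\Delta$ by induction on the statement

$$\sum_{\mathbf x}e^{-|\mathbf x|/\ell}\|u(\mathbf x)-\alpha^n\Psi\|^2=o(\ell^n),\tag{17}$$

which is trivial for $n=0$. Assume it for $n-1$, and write

$$d(y,\mathbf x')=z^y\sigma_y\big[u(\mathbf x')-\alpha^{n-1}\Psi\big]+\alpha^{n-1}\big[u(y)-\alpha\Psi\big]+\alpha^n(1-\psi)\Psi .$$

At fixed $M$, the first term contributes $o(1)$ to $\Delta^2$. The second is controlled by Eq. (14). Since $\operatorname{Pf}[\operatorname{sgn}(j-i)]=1$, we have

$$|1-\Theta|\le C\sum_{i<j}\exp\Big[-\frac{c(x_i-x_j)^2}{|\mathbf x|+\eta N}\Big],$$

so the third contributes at most $C\sqrt\eta+o(1)$. Equation (16) now gives

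$$\lim_{M\to\infty,\ \eta\to0}\ \limsup_{N\to\infty}\ \ell^{1-n}\mathcal N(f)=0.\tag{18}$$

To close the induction, split the sum in Eq. (17). By Eq. (12), the region $|\mathbf x|>K\ell$ contributes at most $Ce^{-K/2}\ell^n$, and the region $\min_jx_j\le M$ contributes $O(M\ell^{n-1})$. The rest is at most $C_K[\ell\,\mathcal N(f)+(\sqrt\eta+o(1))\ell^n]$. Using Eq. (18) and then $K\to\infty$ proves Eq. (17) for $n$.

*Fourth*, we convert positions into detection times $0=t_1\le\dots\le t_n\le K\ell$. After $k$ detections, $n'=n-k$ coordinates remain. For $t\ge t_k$, define

$$\begin{aligned}f_k(\mathbf x,t)&=z^{|\mathbf x|+kN}\sigma_{x_1}(t)\cdots\sigma_{x_{n'}}(t)\,\sigma_N(t_k)\cdots\sigma_N(t_1)\Psi-\alpha^n\psi_k\Psi,\\ \psi_k&=\varphi_0^k\prod_j\varphi_{N-x_j}\;F_n\big(t_1,\dots,t_k,\{t+(N-x_j)/v\}_j;T\big).\end{aligned}$$

Let $\|\cdot\|_*$ be the norm with weight $w_*=e^{-n\sum_j(N-x_j)/\ell}$, and set $\mathcal E_k=\int dt_2\cdots dt_k\,\|f_k(\cdot,t_k)\|_*^2$.

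On the plane where one coordinate equals $N$, we have $w_*\le Cw$. There $\psi$ and $\psi_1$ differ by $O(\eta+1-|\mathbf x|/nN)$. The omitted region $\min_jx_j\le M$ has exponentially small $w_*$. Equation (18) therefore gives $\mathcal E_1=o(\ell^{n-1})$.

For $t\le K\ell$, all rescaled amplitudes are polynomially bounded in $N$. This follows by iterating Eq. (3) with the rate-zero weight $e^{\mu(x-1)}$, starting from Eq. (12). The pump, the left boundary and the remainder $r$ are then negligible in $\|\cdot\|_*$. Each carries a factor $e^{-c\ell}$, from $w_*$ if $x_j\le N/2$ and from Eq. (10) otherwise.

The residual $(\mathcal A-\partial_t)\psi_k$ obeys Eq. (15) with $\ell^{-2}$ in place of $\ell^{-3}$, so its squared norm is $O(\ell^{n'-3})$. The exponential weight with $\nu=\mu+n/2\ell$ has rate $-C/\ell$. Hence

$$\partial_t\|f_k\|_*^2+\kappa\sum_{\mathbf x:\,x_1=N}w_*\|f_k\|^2\le C\ell^{-1}\|f_k\|_*^2+C\ell^{n'-2}.$$

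The value of $f_k$ at $x_1=N$ and $t=t_{k+1}$ is the initial value of $f_{k+1}$. Gronwall's inequality thus gives $\mathcal E_{k+1}\le C_K(\mathcal E_k+\ell^{n-2})$, and finally

$$\int dt_2\cdots dt_n\,\big\|z^{nN}\sigma_N(t_n)\cdots\sigma_N(0)\Psi-(\alpha\varphi_0)^nF_n(\mathbf t;T)\Psi\big\|^2=o(\ell^{n-1}).$$

For $n=1$ this says $e^{2\mu N}I_{\rm out}\to\kappa|\alpha\varphi_0|^2$. The zeros of $\alpha$ are isolated, and away from them division by the intensity gives Eq. (9). ∎

The lowest orders of Eq. (9), for successive delays $\tau$ and $\tau'$, are

$$g^{(2)}\simeq\Big|\operatorname{erf}\frac\tau T\Big|^2,\qquad g^{(3)}\simeq\Big|\operatorname{erf}\frac\tau T+\operatorname{erf}\frac{\tau'}T-\operatorname{erf}\frac{\tau+\tau'}T\Big|^2 .$$

The pump, the interaction and the output coupling affect only the brightness. The Pfaffian is analytic and antisymmetric, so the limiting $g^{(n)}$ contains the factor $\prod_{i<j}(t_i-t_j)^2$, as for free fermions. For complex $D$, the dip is followed by oscillations above 1.

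Both theorems are asymptotic at fixed parameters. They give no error estimate at the particular sizes simulated in Ref. [1]. The growing window of Theorem 2 also comes with an exponentially small photon flux.

In summary, we have proved that antibunching in the long-range Rydberg polariton lattice survives at arbitrarily large lengths and for all but isolated pump strengths. For finite-range couplings and a resonant pump, we have obtained the limiting photon statistics to all orders, with a window that grows as $\sqrt N$. The statistics for a detuned pump at finite range, and the crossover between the two regimes as the range increases, remain open.

---

[1] T. Pistorius, J. Kazemi, and H. Weimer, arXiv:2003.10463.

[2] T. Peyronel *et al.*, Nature **488**, 57 (2012); B. C. Das *et al.*, arXiv:2506.01124.

[3] E. Zeuthen, M. J. Gullans, M. F. Maghrebi, and A. V. Gorshkov, arXiv:1608.06068; P. Bienias *et al.*, arXiv:1807.07586.

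[4] I. Carusotto *et al.*, arXiv:0812.4195.

[5] A. Biella, L. Mazza, I. Carusotto, D. Rossini, and R. Fazio, arXiv:1412.2509.

[6] S. Mahmoodian *et al.*, Phys. Rev. Lett. **121**, 143601 (2018); O. A. Iversen and T. Pohl, arXiv:2006.03408 and arXiv:2110.12961.

[7] M. Yao, A. Lingenfelter, R. Belyansky, D. Roberts, and A. A. Clerk, arXiv:2407.12750; V. Popkov and T. Prosen, arXiv:2604.16102.

[8] R. L. Hudson and K. R. Parthasarathy, Commun. Math. Phys. **93**, 301 (1984); C. W. Gardiner and M. J. Collett, Phys. Rev. A **31**, 3761 (1985).

[9] M. Hairer and J. C. Mattingly, *Yet another look at Harris' ergodic theorem for Markov chains*, arXiv:0810.2777.

[10] N. G. de Bruijn, J. Indian Math. Soc. **19**, 133 (1955); M. Katori and H. Tanemura, Phys. Rev. E **66**, 011105 (2002).
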